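\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sidon sequences beyond Ruzsa's exponent]{Sidon sequences beyond Ruzsa's exponent\\ at most scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\epsilon>0$ we construct an infinite Sidon sequence $A$ such that, for some $\delta>0$, the inequality $A(x)\ge x^{\sqrt2-1+\delta}$ holds on a set of lower logarithmic density at least $1-\epsilon$, while $A(x)\ge x^{\sqrt2-1-\epsilon}$ for all large $x$. The same method gives, for any fixed $\theta>0$, Sidon sets with an exponent larger than $\sqrt2-1$ in the whole range $N^\theta\le x\le N$.

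A second construction gives Sidon sets of the optimal order of magnitude at both of the scales $N^{3/4}$ and $N$.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ of positive integers is a Sidon set if the sums $a+a'$, with $a\le a'$ in $A$, are all different. Its counting function $A(x)=|A\cap[1,x]|$ is $O(x^{1/2})$. Erd\H os and Kr\"uckeberg showed that an infinite Sidon sequence can reach this order along a very sparse sequence of values of $x$ (see \cite{HR}). It is much harder to keep $A(x)$ large all the time. Erd\H os conjectured that $A(x)\gg x^{1/2-\epsilon}$ is possible for each $\epsilon>0$.

The greedy algorithm gives the exponent $1/3$, to which Ajtai, Koml\'os and Szemer\'edi \cite{AKS} added a factor $(\log x)^{1/3}$. In 1998 Ruzsa \cite{Ru} used the logarithms of the primes to obtain $A(x)=x^{\sqrt2-1+o(1)}$, and Cilleruelo \cite{Ci} reached the same exponent by an explicit construction with discrete logarithms. This is still the record; see \cite{EM,Pi,OB}.

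We show that $\sqrt2-1$ can be exceeded by a fixed amount outside a set of scales of arbitrarily small density. Recall that the lower logarithmic density of $S\subset[1,\infty)$ is $\liminf_{N\to\infty}(\log N)^{-1}\int_{S\cap[1,N]}dx/x$.

\begin{thm}\label{main}
For every $\epsilon>0$ there exist $\delta>0$ and an infinite Sidon sequence $A$ such that
$$A(x)\ge x^{\sqrt2-1+\delta}$$
for all $x$ in a set of lower logarithmic density at least $1-\epsilon$, and $A(x)\ge x^{\sqrt2-1-\epsilon}$ for all large $x$.
\end{thm}

On a range of scales of any prescribed length, no exceptional set is needed.

\begin{thm}\label{range}
There is an absolute constant $C$ such that, for every $0<\theta\le1/2$ and every $N\ge N_0(\theta)$, some Sidon set $A$ satisfies
$$A(x)\ge x^{\sqrt2-1+\theta^C}\qquad\text{for all }\ N^\theta\le x\le N.$$
\end{thm}

These results fall short of a larger exponent valid for \emph{all} large $x$. That problem remains open, as does the conjecture of Erd\H os, and our gain in the exponent is very small. However, as far as we know, it had not even been shown that a Sidon set can have a fixed exponent larger than $\sqrt2-1$ at the two points $x$ and $x^{\sqrt2}$.

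Let us explain why this pair of scales is the difficult one. In \cite{Ci}, an element $a_p$ with $n$ binary digits lists the discrete logarithms of a prime $p\approx2^{cn}$ to many small moduli. Consider a repeated sum $a_p+a_r=a_{p'}+a_{r'}$, where $a_p,a_{p'}$ have $n$ digits and $a_r,a_{r'}$ have $m\le n$ digits. Then $pr-p'r'$ is divisible by a number of size about $2^m$, which is impossible if $c(n+m)<m$. If $c(n+2m)<n$, these repeated sums are few enough to be destroyed by deleting elements. The two conditions cover all $m$ when $c<\sqrt2-1$. For larger $c$ they leave a window around $m=n/\sqrt2$.

We start from Cilleruelo's construction, in the version over $\F_2[X]$ that he sketches in \cite{Ci}, and we use his two arguments outside the window. Inside the window we use a third one. We attach to $p$ a companion $\tilde p$ of nearly the same degree, and we record a small factor of $\tilde p$ in the leading digits of $a_p$. A repeated sum then forces $\tilde pr-\tilde p'r'$ to be divisible by this factor as well as by the usual moduli. This is enough to make it vanish, provided that a few digits of $a_p$ have been left blank. The digits spent at length $n$ widen the window at length $\sqrt2\,n$, so the cost increases at each step. This is the reason for the exceptional set in Theorem \ref{main}. The construction is deterministic. As in Pilatte's work \cite{Pi}, polynomials are convenient because the distribution of the irreducible ones in residue classes is well understood; we need only Weil's theorem.

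In the last section we show, by a different method, that at one particular pair of nearby scales there need be no loss at all.

\begin{thm}\label{two}
For every large $N$ there is a Sidon set $A$ with
$$A(N^{3/4})\gg N^{3/8}\qquad\text{and}\qquad A(N)\gg N^{1/2}.$$
\end{thm}

In particular, the exponent $\sqrt2/3=0.471\dots$ can be attained at both $x$ and $x^{\sqrt2}$.

\section{The construction}

From now on $c=\sqrt2-1$ and $L$ is a sufficiently large absolute constant. Implied constants are absolute and do not depend on $L$.

A \emph{position} is an integer $j\ge3$, and the \emph{weight} of a set of positions is the sum of its elements. Put $n_k=3+4+\dots+k$. The set $\{j:\ \alpha<n_j\le\beta\}$ has weight $\beta-\alpha+O(\sqrt\beta)$.

\subsection{Plans}
We first describe the lengths at which our sequence will have elements. Consider a finite or infinite sequence of disjoint intervals
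$$I_b=[\alpha_b,\alpha_b+\ell_b),\qquad 1\le\alpha_1<\alpha_2<\cdots.$$
We say that $I_b$ is \emph{near} a point $\mu$ if $\dist(\mu,I_b)\le20\ell_b$. The sequence is a \emph{$\delta$-plan} if:
\begin{enumerate}
\item[(P1)] $L\delta\alpha_b\le\ell_b\le\alpha_b/L$ for all $b$;
\item[(P2)] if $\dist(I_a,I_b)\le L\ell_b$, then $\ell_a\ge\ell_b/2$;
\item[(P3)] if $n\in I_b$ and $I_a$ is near $n/\sqrt2$, then $\ell_a\le\ell_b/L$.
\end{enumerate}
Note that (P1) implies $\delta\le L^{-2}$. Theorems \ref{main} and \ref{range} will both follow from the next result.

\begin{prop}\label{plan}
For each $\delta>0$ there is $k_0$ with the following property. Given any $\delta$-plan, there is a Sidon set which has at least $2^{(c+\delta)n_k}$ elements below $2^{n_k+2k}$, for every $k\ge k_0$ with $n_k\in\bigcup_bI_b$.
\end{prop}

Fix a $\delta$-plan, and take $k_0$ large in terms of $\delta$. We call the integers $k\ge k_0$ with $n_k\in\bigcup_bI_b$ the \emph{levels}. To each interval we assign a \emph{block} of positions
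$$Z_b=\{j:\ \beta_b<n_j\le\beta_b+8\ell_b\},\qquad \beta_b=\left(0.8+0.001\,\overline b\right)\alpha_b,$$
where $\overline b\in\{0,\dots,99\}$ is the residue of $b$ modulo $100$.

Consider the intervals near a given point $\mu$, and let $\ell$ be the largest of their lengths. They lie in $[\mu-21\ell,\mu+21\ell]$. By (P2), every interval of the plan contained in this range has length at least $\ell/2$. So there are at most $84$ of them, and their indices are distinct modulo $100$. By (P1) they satisfy $\alpha_b=\mu(1+O(1/L))$. It follows that
\begin{equation}\label{blocks}
\begin{gathered}
\text{the blocks of the intervals near $\mu$ are pairwise disjoint,}\\
\text{and their positions satisfy }0.79\mu<n_j<0.9\mu.
\end{gathered}
\end{equation}

\subsection{Construction of the sequence}
For each position $j$, fix two different irreducible polynomials $q_j,q_j'\in\F_2[X]$ of degree $j$, and a primitive root modulo each of them.

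Let $k$ be a level, with $n=n_k\in I_b$, and put
$$\mu=n/\sqrt2,\qquad D_k=\lfloor(c+2\delta)n\rfloor.$$
All the objects defined in this subsection depend on $k$. Among the intervals $I_a$ near $\mu$, those with $\dist(\mu,I_a)\le\ell_a$ are called \emph{critical}, and so are their blocks. The positions in the blocks of the intervals near $\mu$ are called \emph{blank}. Define
$$R=\prod_{j\text{ in a critical block}}q_j',\qquad \rho=\deg R,\qquad F=\frac1R\prod_{j\text{ blank}}q_jq_j'.$$
We divide the positions $3,\dots,k$ into four kinds:
\begin{itemize}
\item the blank positions;
\item the \emph{label} positions, which form the shortest final segment of weight at least $\deg F+2\rho$;
\item the positions of $Z_b$, where the \emph{modulus} of level $k$ is $q_j'$;
\item the remaining, \emph{ordinary}, positions, where the modulus of level $k$ is $q_j$.
\end{itemize}
There is no modulus at a blank or label position.

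By (P3), the blank and label positions have total weight $O(\ell_b/L+\sqrt n)$. Together with (P1), this gives
\begin{equation}\label{waste}
\begin{gathered}
\text{the blank and label positions have total weight at most }\ell_b/100,\\
\text{the non-ordinary positions have total weight at most }9\ell_b\le n/1000.
\end{gathered}
\end{equation}
The four kinds are indeed disjoint. By \eqref{blocks}, we have $n_j<0.64n$ at the blank positions and $0.79n<n_j<0.9n$ on $Z_b$, while $n_j>0.99n$ at the label positions.

Suppose first that there is a critical interval, and let $\lambda$ be the largest length of one. Define
\begin{align*}
E_0&=F\cdot(\text{product of the moduli of level $k$ at positions with }n_j>\mu+2\lambda),\\
Q_0&=\text{product of the $q_j$ with $n_j\le\mu-2\lambda$ and $j$ in no critical block.}
\end{align*}
Then $R$ is coprime to $E_0$, and
\begin{equation}\label{degrees}
\begin{aligned}
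\deg E_0&=n-\mu-2\lambda-2\rho+O(\sqrt n),\\
\deg Q_0&=\mu-2\lambda-\rho+O(\sqrt n).
\end{aligned}
\end{equation}
For an irreducible $p$ of degree $D_k$, let $h$ and $\tilde p$ be the unique polynomials such that
\begin{equation}\label{companion}
Rhp-Q_0=E_0\tilde p,\qquad \deg h<\deg E_0.
\end{equation}
The polynomial $h$ depends only on $p\bmod E_0$. We have $h\ne0$ because $E_0\nmid Q_0$, and $\tilde p\neq0$ because $p\nmid Q_0$. Since $2\mu-n=cn$, we have $\deg Q_0-\deg E_0=cn+\rho+O(\sqrt n)$, and therefore
\begin{equation}\label{degcomp}
\deg\tilde p\le D_k+\rho.
\end{equation}
Let $\Pp_k$ be the set of irreducible $p$ of degree $D_k$ for which $\tilde p$ has an irreducible factor of degree $2\rho$. Let $g(p)$ be the lexicographically first such factor. By (P1) we have $2\rho>k$, so $g(p)$ is different from all $q_j,q_j'$ with $j\le k$.

If there is no critical interval, then $\rho=0$. In this case $\Pp_k$ is the set of all irreducible polynomials of degree $D_k$, and $g(p)=1$.

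For $p\in\Pp_k$ we define digits $0\le x_j(p)<2^j$ as follows. At a position with a modulus, $x_j(p)$ is the least non-negative discrete logarithm of $p$ to that modulus. At a blank position, $x_j(p)=0$. At the label positions we write, $j$ bits at position $j$, the $\deg F$ coefficients of $p\bmod F$ and the $2\rho$ non-leading coefficients of $g(p)$, padded with zeros. Put
$$a_p=\sum_{j=3}^k\left(2^j+x_j(p)\right)\prod_{3\le i<j}2^{i+2}.$$
Thus $a_p$ is written in the mixed base $(2^{j+2})_{j\ge3}$, and $a_p<2^{n_k+2k}$. The integer $a_p$ determines $k$. It also determines $p$, since the ordinary positions have weight greater than $D_k$.

Finally we choose subsets $\Pp_k^*\subset\Pp_k$, one level after another. Let $\B_k$ be the set of $p\in\Pp_k$ such that
$$a_p+a_r=a_{p'}+a_{r'}$$
for some $p'\in\Pp_k$, some level $l<k$, and some $r\ne r'$ in $\Pp_l^*$. We take as $\Pp_k^*$ the lexicographically first $\lceil2^{(c+\delta)n_k}\rceil$ elements of $\Pp_k\setminus\B_k$; we shall see that there are enough of them. Our sequence is
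$$A=\Big\{a_p:\ p\in\bigcup_k\Pp_k^*\Big\}.$$

\subsection{Properties of the sequence}
We keep the level $k$ and the notation above.

\begin{prop}\label{many}
We have $|\Pp_k|\gg2^{D_k}/n^3$.
\end{prop}

\begin{proof}
Write $D=D_k$, and let $\pi_d\asymp2^d/d$ be the number of irreducible polynomials of degree $d$. We may assume that there is a critical interval.

Let $g$ be irreducible of degree $2\rho$, and put $M=E_0g$, so that $\deg M<0.3n$. By Weil's Riemann hypothesis for curves (see \cite[Chapter 4]{Ro}), every non-principal character $\chi$ modulo $M$ satisfies
$$\Big|\sum_{\deg f=D}\Lambda(f)\chi(f)\Big|\le(\deg M-1)2^{D/2}.$$
Proper prime powers contribute at most $2\cdot2^{D/2}$ to this sum. Hence the sum of $\chi(p)$ over the irreducible $p$ of degree $D$ has absolute value at most $(\deg M+1)2^{D/2}/D\le2^{D/2}$. If $\pi(a)$ is the number of these $p$ in the class $a\bmod M$, orthogonality gives
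\begin{equation}\label{variance}
\sum_{(a,M)=1}\left(\pi(a)-\frac{\pi_D}{\varphi(M)}\right)^2\le2^D.
\end{equation}

Each reduced class $t\bmod E_0$ determines a nonzero $h=h(t)$ by $Rht\equiv Q_0\pmod{E_0}$ and $\deg h<\deg E_0$. Let $T_g$ be the set of classes $t$ with $g\nmid h(t)$. For $t\in T_g$, the conditions $p\equiv t\pmod{E_0}$ and $g\mid\tilde p$ define exactly one reduced class modulo $M$, by \eqref{companion}. From \eqref{variance} and the Cauchy--Schwarz inequality,
$$\#\{p:\ g\mid\tilde p\}\ge\frac{|T_g|\,\pi_D}{\varphi(E_0)2^{2\rho}}-2^{(D+\deg E_0)/2}.$$
Each $h(t)$ has at most $n$ irreducible factors, so $\sum_g|T_g|\ge\varphi(E_0)(\pi_{2\rho}-n)$. The number of pairs $(p,g)$ with $g\mid\tilde p$ is therefore at least
$$\frac{\pi_D(\pi_{2\rho}-n)}{2^{2\rho}}-2^{2\rho+(D+\deg E_0)/2}\gg\frac{2^D}{n^2},$$
where we used $k<2\rho\le n/1000$ and $D-\deg E_0>n/10$. Each $p$ occurs in at most $n$ pairs.
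\end{proof}

Now suppose that two different unordered pairs of integers $a_p$ have the same sum. There are no carries in such a sum. Its digit at position $j$ lies in $\{0\}$, in $[2^j,2^{j+1})$ or in $[2^{j+1},2^{j+2})$, according as none, one or both of the summands have level at least $j$. So the sum determines the two levels, and the relation can be written as
\begin{equation}\label{rep}
a_p+a_r=a_{p'}+a_{r'},\qquad p,p'\in\Pp_k,\quad r,r'\in\Pp_l,\quad l\le k,
\end{equation}
with $p\ne p'$ and $r\neq r'$. Moreover, it holds digit by digit. Put
$$v=r-r',\qquad W=pr-p'r'=pv+(p-p')r'.$$
Then $v\neq0$, and $W\ne0$ by unique factorization. Write
$$m=n_l\in I_a,\qquad \ell=\ell_a,\qquad y=m-\mu.$$
The identities $c(n+\mu)=\mu$ and $c(n+2\mu)=n$ give
\begin{align}
D_k+D_l&\le\mu+cy+4\delta n=m-(1-c)y+4\delta n,\label{sum1}\\
D_k+2D_l&\le n+2cy+6\delta n.\label{sum2}
\end{align}

We define three polynomials which depend only on $k$ and $l$:
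\begin{itemize}
\item $Q$ is the product of the moduli common to the levels $k$ and $l$;
\item $V$ is the product of the moduli of level $l$ that divide $F$;
\item $E$ is $F$ times the product of the moduli of level $k$ at positions $j>l$.
\end{itemize}
Observe that $V\mid E$ and $(Q,E)=1$. Comparing digits in \eqref{rep}, we find that $Q\mid W$. At a position which is blank for level $k$, the modulus of level $l$, if there is one, divides $v$. In particular $V\mid v$. If $m\le0.75n$, the label positions of level $k$ are larger than $l$, and so
\begin{equation}\label{top}
E\mid p-p',\qquad g(p)=g(p').
\end{equation}

\begin{prop}\label{triples}
Fix $k$ and $l$ with $m\le0.75n$. As \eqref{rep} runs over all repeated sums with these levels, the triple $(v,W,p\bmod E)$ takes at most $2^{D_k+2D_l-\deg(QV)+1}$ values.
\end{prop}

\begin{proof}
There are at most $2^{D_l-\deg V}$ choices for $v$. Fix one, and let $d=(v,E)$. By \eqref{top} we have $pv\equiv W\pmod E$. Thus $W$ is a nonzero multiple of $Qd$ of degree at most $D_k+D_l$, which leaves at most $2^{D_k+D_l-\deg(Qd)+1}$ choices. For each of them the congruence has $2^{\deg d}$ solutions $p\bmod E$.
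\end{proof}

The next proposition deals with the window described in the introduction.

\begin{prop}\label{window}
Suppose that level $k$ has a critical interval and that \eqref{rep} holds with $m\le\mu+2\lambda$. Put $\widetilde W=\tilde pr-\tilde p'r'$. Then:
\begin{enumerate}
\item[i)] $g(p)\mid\widetilde W$, and $\widetilde W$ is determined by $(v,W,p\bmod E)$;
\item[ii)] if $I_a$ is critical, then $\widetilde W=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $m\le0.75n$ and $E_0\mid E$. By \eqref{top}, $p$ and $p'$ have the same $h$ in \eqref{companion}, and $g(p)$ divides both $\tilde p$ and $\tilde p'$. Writing $p-p'=E_0u$, we obtain
\begin{align}
E_0\widetilde W&=RhW-Q_0v,\label{id1}\\
\widetilde W&=\tilde pv+Rhur'.\label{id2}
\end{align}
Part i) follows from \eqref{id1}.

Now let $I_a$ be critical. Then $|y|\le2\ell\le2\lambda$, and $\lambda\le2\ell$ by (P2). We look for more divisors of $\widetilde W$.

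If $j\in Z_a$, then $j$ is blank for level $k$ and the modulus of level $l$ is $q_j'$. So $q_j'$ divides $v$. It also divides $R$, and hence $\widetilde W$, by \eqref{id2}.

If $q_j\mid Q_0$, then $j\le l$ and $j\notin Z_a$. By \eqref{waste} for level $l$, these positions are ordinary for level $l$, apart from a set of weight at most $\ell/100$. Take one which is ordinary for level $l$. There are two possibilities.
\begin{itemize}
\item The position $j$ is ordinary for level $k$. Then $q_j\mid W$ and $q_j\nmid E_0$, so $q_j\mid\widetilde W$ by \eqref{id1}.
\item The position $j$ is blank for level $k$. Then $q_j\mid v$. Also $q_j$ divides both $E_0$ and $Q_0$, so $q_j\mid h$ by \eqref{companion}. Hence $q_j\mid\widetilde W$ by \eqref{id2}.
\end{itemize}
Including $g(p)$, and using \eqref{degrees}, we have found distinct irreducible divisors of $\widetilde W$ of total degree at least
$$2\rho+8\ell+(\mu-2\lambda-\rho)-\ell/100-O(\sqrt n)\ge\mu+\rho+3\ell.$$
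On the other hand, \eqref{degcomp}, \eqref{sum1} and (P1) give
$$\deg\widetilde W\le\rho+D_k+D_l\le\mu+\rho+2c\ell+4\delta n\le\mu+\rho+\ell.$$
Therefore $\widetilde W=0$.
\end{proof}

\begin{prop}\label{few}
There is no repeated sum \eqref{rep} with $l=k$. Furthermore, if the sets $\Pp_l^*$ have been chosen for all levels $l<k$, then $|\B_k|\le2^{D_k-\delta n/2}$.
\end{prop}

\begin{proof}
When level $k$ has a critical interval, we begin by setting aside those $p$ for which $\tilde p$ is divisible by some $r\in\Pp_l^*$ with $0.65n\le n_l\le0.75n$. For a given $r$, equation \eqref{companion} places $\tilde p$ in a single class modulo $Rr$. By \eqref{degcomp} it then has at most $2^{D_k-D_l+1}$ values. Each value comes from at most $n$ polynomials $p$, since $p$ divides $E_0\tilde p+Q_0\ne0$. As $|\Pp_l^*|\ll2^{D_l-\delta n_l}$, the number of $p$ set aside is
\begin{equation}\label{aside}
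O\left(kn\,2^{D_k-0.65\delta n}\right).
\end{equation}
If $\widetilde W=0$, then $r'\mid\tilde p$. So we may assume that $\widetilde W\ne0$ whenever Proposition \ref{window} applies and $m\ge0.65n$.

We now fix $l\le k$ and distinguish five cases.

\emph{Case 1: $m>0.75n$.} Here $y>0.04n$, so $\deg W<m-0.02n$ by \eqref{sum1}. But $\deg Q\ge m-n/500$ by \eqref{waste}, and $Q\mid W$. So there are no repeated sums. This includes the case $l=k$.

\emph{Case 2: $m<0.65n$.} By \eqref{waste}, $\deg Q+\deg E\ge0.997n$. If there is a repeated sum, then $\deg E<D_k$ by \eqref{top}, and each class modulo $E$ contains $2^{D_k-\deg E}$ polynomials of degree $D_k$. Since $y<-0.05n$, Proposition \ref{triples} and \eqref{sum2} show that the number of possible $p$ is at most
$$2^{D_k+2cy+0.003n+6\delta n+1}\le2^{D_k-\delta n}.$$

\emph{Case 3: $I_a$ is critical.} Then $0.65n\le m\le\mu+2\lambda$, and Proposition \ref{window} ii) shows that $p$ has been set aside.

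In the two remaining cases $0.65n\le m\le0.75n$ and $I_a$ is not critical. Thus
\begin{equation}\label{ybig}
|y|>\ell\ge L\delta n/2.
\end{equation}
We claim that
\begin{equation}\label{QV}
\deg(QV)\ge m-|y|/2.
\end{equation}
Every position $j\le l$ is ordinary or blank for level $k$. So each position which is ordinary for level $l$ contributes its modulus to $Q$ or to $V$. If $I_a$ is not near $\mu$, then by \eqref{waste} the other positions have weight at most $9\ell\le9|y|/20$. If $I_a$ is near $\mu$, then the moduli $q_j'$ with $j\in Z_a$ divide $F$, and hence $V$, and the missing weight is at most $\ell/100$. This proves \eqref{QV}.

\emph{Case 4: $y>0$.} Since $V$ divides both $v$ and $p-p'$, we have $QV\mid W$. But \eqref{sum1} and \eqref{ybig} give $\deg W<m-y/2$, contradicting \eqref{QV}.

\emph{Case 5: $y<0$.} No position $j>l$ is blank for level $k$, so
\begin{equation}\label{Eg}
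\deg E+2\rho=n-m+O(\sqrt n)<D_k.
\end{equation}
We claim that each triple $(v,W,p\bmod E)$ arises from at most $n\,2^{D_k-\deg E-2\rho}$ of the polynomials $p$ not set aside. This is clear if there is no critical interval, since then $\rho=0$. Otherwise the triple determines $\widetilde W\ne0$, by Proposition \ref{window} i), and this leaves at most $n$ choices for $g=g(p)$. The triple also determines $h$. Since $g\nmid Q_0$, the congruence $Rhp\equiv Q_0\pmod g$ determines $p$ modulo $g$, and so modulo $Eg$. This proves the claim.

By Proposition \ref{triples}, \eqref{sum2}, \eqref{QV} and \eqref{Eg}, the number of possible $p$ is at most
$$2^{D_k-(2c-1/2)|y|+6\delta n+O(\sqrt n)}\le2^{D_k-\delta n},$$
where the last step uses \eqref{ybig}.

Summing over $l$ and adding \eqref{aside}, we obtain the bound for $|\B_k|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plan}]
By Propositions \ref{many} and \ref{few}, and induction on the level,
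$$|\Pp_k\setminus\B_k|\gg2^{(c+2\delta)n_k}/n_k^3.$$
So all the sets $\Pp_k^*$ can be chosen with the required size. A repeated sum in $A$ would have the form \eqref{rep}. The case $l=k$ is excluded by Proposition \ref{few}, and the case $l<k$ by the definition of $\B_k$. Hence $A$ is a Sidon set.
\end{proof}

For large $x$, let $k(x)$ be the largest $k$ with $n_k+2k\le\log_2x$. Then $n_{k(x)}=\log_2x+O(\sqrt{\log x})$, and Proposition \ref{plan} gives
\begin{equation}\label{count}
A(x)\ge x^{c+\delta/2}\qquad\text{if }\ n_{k(x)}\in\bigcup_bI_b\ \text{ and }\ x\ge x_0(\delta).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $T$ be a large integer, and let $B$ be an integer which is large in terms of $T$ and $L$. Put $\gamma=2^{1/(2T+2)}$ and
$$C_z=[\gamma^{z+1/T},\gamma^{z+1}),\qquad z\in\mathbb Z.$$
For each positive $z\equiv i\pmod T$ with $1\le i\le T-1$, divide $C_z$ into $B^{T-i}$ equal intervals. The other sets $C_z$ are not used.

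These intervals form a $\delta$-plan for some $\delta>0$. The ratios $\ell_b/\alpha_b$ are at most $1/B$ and are bounded away from zero, which gives (P1). The intervals are very short compared with the gaps between the sets $C_z$. So two intervals as in (P2) lie in the same $C_z$ and have equal length. Finally, if $n\in I_b\subset C_z$, then $n/\sqrt2\in C_{z-T-1}$, and any interval near $n/\sqrt2$ lies in $C_{z-T-1}$. As $z-T-1\equiv i-1\pmod T$, either there is no such interval or its length is at most $\ell_b/B$. This gives (P3).

The complement of $S=\bigcup_bI_b$ in $[1,H]$ has measure $O(H/T)$, and the number of its components is $O(T\log H)$. By \eqref{count}, the set of $x$ with $A(x)<x^{c+\delta/2}$ has upper logarithmic density $O(1/T)$.

The ratio of the endpoints of each gap of $S$ is less than $\gamma^2$. So for every large $x$ there is $x'\in[x^{\gamma^{-3}},x]$ to which \eqref{count} applies, and $A(x)\ge A(x')\ge x^{c-O(1/T)}$. We finish by taking $T$ large in terms of $\epsilon$ and renaming $\delta/2$ as $\delta$. \qed

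\subsection{Proof of Theorem \ref{range}}
Fix an integer $B$ with $(3/4)^B\le1/L$, and put $\eta=1/(10BL)$ and $H=\log_2N$. Define
$$\alpha_1=\theta H/2,\qquad \ell_b=\eta\,\alpha_b(\alpha_b/H)^B,\qquad \alpha_{b+1}=\alpha_b+\ell_b,$$
and keep the intervals $I_b$ with $\alpha_b\le H$. They cover $[\theta H/2,H]$.

Property (P1) holds with $\delta=\eta(\theta/2)^B/L$. For (P2) we may assume that $a<b$. Then $\alpha_a\ge(1-(L+1)\eta)\alpha_b$, and so
$$\ell_a/\ell_b=(\alpha_a/\alpha_b)^{B+1}\ge1-(B+1)(L+1)\eta\ge1/2.$$
In the situation of (P3) we have $\alpha_a\le3\alpha_b/4$, whence $\ell_a\le\ell_b/L$.

Thus we have a $\delta$-plan, with $\delta$ independent of $N$. For large $N$, \eqref{count} applies to all $x\in[N^\theta,N]$. Since $\theta\le1/2$, we have $\delta/2\ge\theta^C$ for an absolute constant $C$. \qed

\medskip

Conditions (P1) and (P3) show that a $\delta$-plan can contain only $O(\log(1/\delta))$ consecutive terms of a progression $n,\sqrt2\,n,2n,\dots$. So Proposition \ref{plan} cannot remove the exceptional set from Theorem \ref{main}.

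\section{A construction for two scales}

To prove Theorem \ref{two} we combine Bose's Sidon set \cite{Bo} with a set of discrete logarithms of irreducible quadratics, of the kind considered in \cite{Ci}. The two sets are defined over different subfields of one finite field, and this will allow us to separate their differences.

Let $q$ be a prime with $\frac12(N/6)^{1/8}\le q\le(N/6)^{1/8}$, and let $\omega$ generate $\F_{q^6}^*$. Then $\omega$ has degree $3$ over $\F_{q^2}$ and degree $2$ over $\F_{q^3}$. The subgroup $G=\F_{q^2}^*\F_{q^3}^*$ has index $q^2-q+1$ in $\F_{q^6}^*$.

To each of the $(q^4-q^2)/2$ monic irreducible quadratics $f\in\F_{q^2}[X]$ we assign the coset $\omega^{-1}f(\omega)G$. Choose the $(q^2-q+2)/2$ most popular cosets, and let $\mathcal U$ be the set of quadratics assigned to them. Let $\mathcal Y$ be the set of $y\in\F_{q^3}$ for which $\omega+y$ lies in none of the chosen cosets. The elements $\omega+y$ represent each nontrivial coset of $\F_{q^3}^*$ exactly once, so every coset of $G$ contains at least $q$ of them. Therefore
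$$|\mathcal U|\ge(q^4-q^2)/4,\qquad |\mathcal Y|\ge(q^3-q^2)/2.$$

Write $\log$ and $\log'$ for the least non-negative discrete logarithms in $\F_{q^6}^*$ and $\F_{q^2}^*$, with respect to fixed generators. Let $A$ consist of the integers
\begin{align*}
b_y&=1+\log(\omega+y),&&y\in\mathcal Y,\\
a_f&=4q^8+2q^6\log'f(0)+\log f(\omega),&&f\in\mathcal U.
\end{align*}
They are distinct, with $b_y<q^6\le N^{3/4}$ and $4q^8\le a_f<6q^8\le N$. It remains to check that $A$ is a Sidon set. By size, the two sides of a repeated sum contain the same number of terms $a_f$. Also, the sum splits without carries into its residue modulo $2q^6$ and its quotient. There are three possibilities.

If $b_{y_1}+b_{y_2}=b_{y_3}+b_{y_4}$, then $(X+y_1)(X+y_2)-(X+y_3)(X+y_4)$ has degree at most $1$ and vanishes at $\omega$. So it is zero, and $\{y_1,y_2\}=\{y_3,y_4\}$.

If $a_{f_1}+a_{f_2}=a_{f_3}+a_{f_4}$, then $f_1f_2-f_3f_4$ has degree at most $3$ and vanishes at $0$ and at the three conjugates of $\omega$ over $\F_{q^2}$. So it is zero, and $\{f_1,f_2\}=\{f_3,f_4\}$.

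If $a_{f_1}+b_{y_1}=a_{f_2}+b_{y_2}$ with $f_1\ne f_2$, then $y_1\neq y_2$ and $f_1(0)=f_2(0)$. Thus $f_1-f_2=uX$ for some $u\in\F_{q^2}^*$. The relation $f_1(\omega)(\omega+y_1)=f_2(\omega)(\omega+y_2)$ becomes
$$\omega+y_1=\frac{y_2-y_1}{u}\cdot\frac{f_2(\omega)}{\omega}.$$
Since $(y_2-y_1)/u\in G$, the element $\omega+y_1$ lies in a chosen coset. This contradicts $y_1\in\mathcal Y$, and Theorem \ref{two} follows. \qed

\end{document}
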